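\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RE{{\sc Random Edge}}
\newcommand\vmax{v_{\max}}

\title{An Entropy Proof for the \RE\ Rule\\ in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest expected number of \RE\ pivots on a
$3$-dimensional linear program with $n$ constraints. We give a short proof that
\[
  1.3484\cdot n\ \le\ f(n)\ \le\ 1.4865\cdot n
\]
for all large $n$. This contains, and slightly sharpens, the bounds of
Kaibel, Mechtel, Sharir and Ziegler.
\end{abstract}

\section{Introduction}

Under the \RE\ rule, the simplex algorithm is a random walk: it leaves each
vertex along a uniformly chosen improving edge, until there is none. The
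worst-case expected length $f(n)$ of this walk is not known, even
asymptotically, for $3$-polytopes with $n$ facets. Kaibel, Mechtel, Sharir
\&\ Ziegler~\cite{KMSZ03} proved
\begin{equation}\label{eq:old}
  \frac{1721}{1280}\,n-\frac{4722}{1280}\ \le\ f(n)\ \le\
  \frac{130}{87}\,n-\frac{115}{29},
\end{equation}
the lower bound for $n=10k+2\ge12$ and the upper bound for all $n$. The two
coefficients are about $1.3445$ and $1.4943$. The journal
version~\cite{KMSZ05} raises the first to $\frac{1897}{1408}\approx1.3473$.
In both papers the examples come from computer enumeration. The upper bound is
an induction whose step, in~\cite{KMSZ05}, has 24 cases, each contributing a
constraint to an auxiliary linear program. We know of no other proof.

In Section~\ref{sec:low} we obtain the lower bound in~\eqref{eq:old}, and then
the coefficient $\frac{4833}{3584}>1.3484$, from two substitution rules. In
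Section~\ref{sec:high} we prove
\[
  f(n)\ \le\ 2+\frac{\log_2 22}{3}\,(n-4)\qquad(n\ge4).
\]
Since $\frac13\log_2 22<1.4865$, this implies the upper bound
in~\eqref{eq:old}, which equals $\frac{175}{87}+\frac{130}{87}(n-4)$, for
every~$n$. The idea is that a step decided by a coin toss produces one bit of
entropy. It can therefore be charged to the vertices where paths merge and
this information is lost. We group those vertices by one greedy rule, and
bound the charge of each group by Jensen's inequality.

The flow of probabilities, the backbone with its vertex cuts, and the use of
$3$-connectivity to exclude pieces with one entrance and one exit all come
from~\cite{KMSZ03,KMSZ05}. Writing the entropy of a trajectory as a sum of
local terms is standard (Ekroot \&\ Cover~\cite{EC}; Kafsi, Grossglauser \&\
Thiran~\cite{KGT}). Comparing a forward with a backward description is the
principle of Moser's entropy compression method; Lengler, Martinsson \&\
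Steger~\cite{LMS} use it to bound the running time of a hill-climbing
algorithm. No result of these papers is needed below.

Our setting is that of~\cite{KMSZ03}. We minimize the height over a simple
$3$-polytope with $n\ge4$ facets whose vertices have distinct heights. Edges
are directed downwards. The lowest vertex $v_0$ is the only sink, and the
highest vertex $\vmax$ is the only source. Every other vertex is a
\emph{$1$-vertex} (two edges in, one out) or a \emph{$2$-vertex} (one edge in,
two out). As there are $2n-4$ vertices and $3n-6$ edges, each type occurs
$n-3$ times. The second lowest vertex $v_1$ is a $1$-vertex with an edge
to~$v_0$. We write $E(v)$ for the expected number of steps from $v$ to $v_0$,
so $f(n)$ is the maximum of $E(v)$ over all such polytopes and all~$v$. The
graph of a $3$-polytope is $3$-connected~\cite[Lect.~3]{Z}, and hence
\begin{equation}\label{eq:cut}
  \text{every nonempty proper set of vertices has at least three boundary edges.}
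\end{equation}

\section{Lower Bounds}\label{sec:low}

\paragraph{Vertex cuts.}
Cutting off a vertex $u$ by a nearby plane adds one facet, a triangle with a
corner on each edge at~$u$. The old edges keep their directions. The ratios of
the distances from $u$ to the corners are arbitrary, so we may prescribe the
order of the corners on the incoming edges, and likewise on the outgoing ones.
Call the corners $a,b,c$ from top to bottom. If $u$ is a $1$-vertex or a
$2$-vertex, then $a$ is a $2$-vertex, $c$ is a $1$-vertex, and $b$ has the
type of~$u$.

\paragraph{Joins and forks.}
Repeated cuts turn a $1$-vertex into a \emph{join}, which has two entrances
and one exit. We record it as $(h,h')$, the expected numbers of its vertices
visited from the first and from the second entrance. Repeated cuts turn a
$2$-vertex into a \emph{fork}, which has one entrance and two exits. We record
it as $[t,y]$, where $t$ is the expected number of its vertices visited and
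$y$ is the probability of the second exit. The uncut vertices are $J_0=(1,1)$
and $F_0=[1,\frac12]$.

Cut a $1$-vertex. Turn $a$ into a fork $[t,y]$ with second exit $ac$, turn $b$
into a join $(g,g')$ with first entrance $ab$, and turn $c$ into a join
$(h,h')$ with first entrance $bc$. The result is a join with first entrance
at~$a$, namely
\[
  J\bigl([t,y],(g,g'),(h,h')\bigr)=\bigl(\,t+(1-y)(g+h)+yh',\ \ g'+h\,\bigr).
\]
Alternatively, cut a $2$-vertex. Turn $a$ into a fork $[t,y]$ with second exit
$ab$, and $c$ into a join $(h,h')$ with first entrance $ac$. The result is a
fork with second exit at~$b$, namely
\[
  F\bigl([t,y],(h,h')\bigr)=\bigl[\,t+y+(1-y)h+\tfrac y2h',\ \ \tfrac y2\,\bigr].
\]
These rules give the following list, in which the index is the number of cuts.
\begin{align*}
F_1&=F(F_0,J_0)=[\tfrac94,\tfrac14] &
J_1&=J(F_0,J_0,J_0)=(\tfrac52,2)\\
F_2&=F(F_1,J_0)=[\tfrac{27}8,\tfrac18] &
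J_2&=J(F_1,J_0,J_0)=(4,2)\\
F_3&=F(F_2,J_0)=[\tfrac{71}{16},\tfrac1{16}] &
J_3&=J(F_1,J_0,J_1)=(\tfrac{43}8,\tfrac72)\\
F_4&=F(F_2,J_1)=[\tfrac{93}{16},\tfrac1{16}] &
J_9&=J(F_3,J_2,J_3)=(\tfrac{1721}{128},\tfrac{59}8)\\
F_7&=F(F_4,J_2)=[\tfrac{155}{16},\tfrac1{32}] &
J_{13}&=J(F_7,J_2,J_3)=(\tfrac{4833}{256},\tfrac{59}8)
\end{align*}
The joins $J_3$ and $J_9$ reproduce the sizes and costs of Examples~2 and~3
in~\cite{KMSZ03}, and $J(F_4,J_2,J_3)$ reproduces the value $\frac{1897}{128}$
of~\cite{KMSZ05}. The entries $F_4,F_7,J_{13}$ serve only to go beyond these.

\paragraph{The backbone.}
The sink can also be turned into any join. Declare one of its edges to be the
exit, and whenever the sink is cut, put the corner on this edge lowest. The
triangle is then oriented as for a $1$-vertex, and $c$ is the new sink.

For every $k\ge2$ there is a polytope with $k+2$ facets that has a directed
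path consisting of $k-1$ $1$-vertices followed by the sink. Indeed, for $k=2$
take the tetrahedron, and to increase $k$ cut off the first vertex of the
path. Now let $(h,h')$ be a join made by $m\ge1$ cuts. Turn all $k$ vertices
of the path into copies of it, with the edges of the path as first entrances.
A walk that starts at the first entrance of the top copy visits $kh$ vertices
on average. Therefore
\[
  f\bigl((m+1)k+2\bigr)\ \ge\ kh-1 .
\]
This also holds for $k=1$: use the three lowest vertices of the tetrahedron as
the first triangle $a,b,c$, and make the remaining $m-1$ cuts. With $J_9$ and
$J_{13}$ we arrive at the following.

\begin{theorem}\label{thm:low}
For all $k\ge1$,
\[
  f(10k+2)\ge\frac{1721}{128}\,k-1
  \qquad\text{and}\qquad
  f(14k+2)\ge\frac{4833}{256}\,k-1 .
\]
\end{theorem}

The first inequality is the lower bound in~\eqref{eq:old}. Cutting off $\vmax$
adds a facet without affecting these walks, so the second gives
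$f(n)\ge\frac{4833}{3584}\,n-O(1)$ for all~$n$.

\section{Upper Bounds}\label{sec:high}

All logarithms are to base~$2$. Put $K=\sqrt[3]{22}>2.8$ and
$\eta(x)=-x\log x$, with $\eta(0)=0$. If $z_i>0$, and if $x_i\ge0$ have sum
$s>0$, then Jensen's inequality for the logarithm gives
\begin{equation}\label{eq:jensen}
  \sum_i\bigl(x_i\log z_i+\eta(x_i)\bigr)-\eta(s)
  \ =\ \sum_{x_i>0}x_i\log\frac{sz_i}{x_i}
  \ \le\ s\log\sum_{x_i>0}z_i .
\end{equation}

Fix a starting vertex $v\ne v_0$. Let $R$ consist of $v_1$ and all vertices
reachable from~$v$, including $v$ itself. No edge leaves~$R$. Let $p(u)$ and
$p(e)$ be the probabilities that the walk uses the vertex $u$ and the
edge~$e$. If $v\ne\vmax$, we imagine that the walk arrives along a fixed edge
into $v$, which thus has $p(e)=1$. All other edges entering $R$ have $p(e)=0$;
we call them \emph{idle}. (They matter only for the additive constant.) The
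\emph{charge} of a set $C\subseteq R$ is
\[
  \gamma(C)=\sum_{u\in C\setminus\{v_0\}}p(u)
  +\sum_{e\text{ enters }C}\eta(p(e))
  -\sum_{e\text{ leaves }C}\eta(p(e)).
\]
It is additive over disjoint sets, and $\gamma(R)=E(v)$. The point of the
definition is that \emph{every $2$-vertex has charge zero}, because
$x+\eta(x)-2\eta(x/2)=0$. The $1$-vertices are handled by the next statement.

\begin{proposition}\label{prop:cover}
The $1$-vertices in $R\setminus\{v_1\}$ can be covered by disjoint sets
$C\subseteq R\setminus\{v_0,v_1,\vmax\}$, each satisfying
\[
  \gamma(C)\ \le\ k(C)\log K+d(C)\log\tfrac45 .
\]
Here $k(C)$ counts the $1$-vertices in $C$, and $d(C)$ the idle edges
entering~$C$.
\end{proposition}

\begin{theorem}\label{thm:up}
For all $n\ge4$ we have $f(n)\le 2+(n-4)\log K$.
\end{theorem}

\begin{proof}
Suppose that there are $d$ idle edges, of which $d_0$ enter $\{v_0,v_1\}$. The
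others enter the sets of the proposition, since no idle edge ends at a
$2$-vertex. Two edges enter $\{v_0,v_1\}$ at $v_1$ and two at~$v_0$.
Applying~\eqref{eq:jensen} to their probabilities, with $z=(2,2,1,1)$ and
$s=1$, gives $\gamma(\{v_0,v_1\})\le\log(6-d_0)$. Adding up the charges, we get
\[
  E(v)\ \le\ (n-4)\log K+\log\bigl((6-d_0)(\tfrac45)^{d-d_0}\bigr)
  +\gamma(R\cap\{\vmax\}).
\]
If $v=\vmax$, the last two terms add up to at most $\log6+(1-\log3)=2$.
Otherwise $\vmax\notin R$, and $d\ge2$ by~\eqref{eq:cut}. Then they add up to
at most $\log\max\{6\cdot\frac{16}{25},\,5\cdot\frac45,\,4\}=2$.
\end{proof}

\paragraph{Funnels.}
It remains to prove the proposition. A \emph{funnel} is a set
$C\subseteq R\setminus\{v_0,v_1,\vmax\}$ that is left by exactly one edge.
This edge must start at the lowest vertex of $C$, its \emph{root}, so no walk
enters $C$ twice. The edges entering $C$ are its \emph{inputs};
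by~\eqref{eq:cut} there are at least two. Their probabilities $x_i$ add up to
the probability $s$ of the root. An input is \emph{light} if $x_i\le1-s$; in
particular, idle inputs are light. The \emph{weight} of an input is
$z_i=2^{h_i}\ge2$, where $h_i$ is the expected number of vertices of $C$
visited by a walk that starts at the head of this input.

\begin{lemma}\label{lem:charge}
A funnel $C$ satisfies $\gamma(C)\le\log\sum_{x_i>0}z_i$. If its first input
is light, then also $\gamma(C)\le\log\bigl(\frac25z_1+\sum_{i>1}z_i\bigr)$.
\end{lemma}

\begin{proof}
Since $\sum_{u\in C}p(u)=\sum_ix_ih_i$, the charge $\gamma(C)$ is the left
side of~\eqref{eq:jensen}. This gives the first bound. For the second, put
$Z=\frac25z_1+\sum_{i>1}z_i$ and note that $Z>\frac52$.
By~\eqref{eq:jensen} with $\frac25z_1$ in place of $z_1$,
\[
  \gamma(C)\ \le\ s\log Z+x_1\log\tfrac52\ \le\ s\log Z+(1-s)\log Z .\qedhere
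\]
\end{proof}

\begin{lemma}\label{lem:grow}
Let $C$ be a funnel with no light input, and let $u$ be the lowest of the
tails of its inputs. Then $C\cup\{u\}$ is a funnel with the same root.
\end{lemma}

\begin{proof}
All inputs have positive probability. As there are at least two, none has
probability~$1$, so their tails lie in~$R$. The vertex $u$ is above the root,
so $u\ne v_0,v_1$. If $u=\vmax$, then all inputs start at $u$, and
$C\cup\{u\}$ has at most two boundary edges, contrary to~\eqref{eq:cut}.

It remains to show that all edges out of $u$ enter~$C$. If not, then $u$ is a
$2$-vertex with one edge $e$ that enters $C$ and one edge $e'$ that does not.
A walk through $e'$ has not met $C$ earlier, since $u$ is above the root. It
does not meet $C$ later, since no input starts below~$u$. Thus
$p(e)=p(e')\le1-s$, and $e$ is light, a contradiction.
\end{proof}

If $u$ is a $1$-vertex, adding it replaces an input of weight $z$ by two
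inputs of weight~$2z$. If $u$ is a $2$-vertex, adding it replaces two inputs
of weights $z,z'$ by one of weight $2\sqrt{zz'}$. The other weights and $s$ do
not change.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Take the lowest $1$-vertex of $R\setminus\{v_1\}$ that is not yet covered. By
itself it is a funnel. \emph{Enlarge it by Lemma~\ref{lem:grow} until it has a
light input or four inputs.} Repeat until all these $1$-vertices are covered.

The resulting funnels are disjoint. Indeed, a directed path to $v_0$ from a
common vertex of two of them would pass through both roots. It stays in the
earlier funnel until it reaches that funnel's root, which is the lower one.
So the later root would have been covered already.

Now follow the growth of one funnel. Whenever it has two inputs and contains
$j$ $1$-vertices, we measure weights in units of $K^{j-1}$. We claim that the
two weights then form a point of the quadrilateral
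\[
  Q=\{(a,b):\ a,b\ge0,\ \ 10a+b\le22,\ \ a+10b\le22\},
\]
whose corners are $(0,0)$, $(2.2,0)$, $(0,2.2)$ and $(2,2)$. Initially the
weights are $(2,2)$. A vertex added to a funnel with two inputs must be a
$1$-vertex, by~\eqref{eq:cut}. Up to symmetry, it produces the weights
$2a,2a,b$. A further $1$-vertex ends the growth. A $2$-vertex cannot be the
tail of both new inputs, since there are no parallel edges, so it leads back
to two inputs, of weights
\[
  2a\le4.4\qquad\text{and}\qquad
  2\sqrt{2ab}\le\sqrt2\,(a+b)\le4\sqrt2<5.7 .
\]
As $4.4+10\cdot5.7<22\cdot2.8$, this pair lies in $Q$ after division by~$K$.
This proves the claim.

Let $a,b,j$ refer to the last stage with two inputs. The table lists the
possible weights of the final funnel~$C$. All light inputs of $C$ end at the
vertex added last, or the growth would have stopped sooner. That vertex is
reachable, so $d(C)\le1$. Hence we may assume that the first input listed is
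the idle one if $d(C)=1$, and that it is light in the first two rows.
Lemma~\ref{lem:charge} gives the following bounds on $2^{\gamma(C)}/K^{j-1}$,
which we evaluate at the corners of~$Q$.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{l|c|c|c}
\text{weights} & k(C) & d(C)=0 & d(C)=1\\ \hline
a,\ b            & j   & \frac25a+b\le2.8    & b\le2.2\\
2a,\ 2a,\ b      & j+1 & \frac{14}5a+b\le7.6 & 2a+b\le6\\
4a,\ 4a,\ 2a,\ b & j+2 & 10a+b\le22          & 6a+b\le14\\
2b,\ 2b,\ 2a,\ 2a& j+2 & 4a+4b\le16          & 4a+2b\le12
\end{array}
\]
Since $K>2.8$, $K^2>7.6$ and $K^3=22$, each number in the third column is at
most $K^{k(C)-j+1}$. Each number in the fourth column is at most $\frac45$ of
the one to its left.
\end{proof}

\section{Discussion}

Apart from the number of vertices, the upper bound uses only that the graph is
simple, cubic and $3$-edge-connected, and that its orientation is acyclic with
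one source and one sink. The number $22=8+8+4+2$ is the total weight of a
directed path of three $1$-vertices. It appears because we stop at four
inputs, and we do not expect it to be optimal.

The proof bypasses the auxiliary estimate
$E(v)\le\frac{46}{87}N_1(v)+\frac{42}{87}N(v)$ of~\cite[Thm.~3.1]{KMSZ03},
where $N(v)$ counts the vertices below $v$ and $N_1(v)$ the $1$-vertices not
above~$v$. That estimate needs a small correction at the sink: at the
$2$-vertex of a tetrahedron it would give $\frac32\le\frac{130}{87}$.
Theorem~\ref{thm:up} shows that the upper bound in~\eqref{eq:old} nevertheless
holds exactly as stated.

The true coefficient of $n$ remains open. In particular, we do not claim that
$J_{13}$ is the best join that vertex cuts can produce.

\begin{thebibliography}{9}

\bibitem{EC}
L.~Ekroot and T.~M. Cover, \emph{The entropy of Markov trajectories},
IEEE Trans. Inform. Theory 39 (1993), 1418--1421.

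\bibitem{KGT}
M.~Kafsi, M.~Grossglauser and P.~Thiran, \emph{The entropy of conditional
Markov trajectories}, IEEE Trans. Inform. Theory 59 (2013), 5577--5583.

\bibitem{KMSZ03}
V.~Kaibel, R.~Mechtel, M.~Sharir and G.~M. Ziegler, \emph{The Random Edge rule
on three-dimensional linear programs}, extended abstract, 2003,
arXiv:math/0301076.

\bibitem{KMSZ05}
V.~Kaibel, R.~Mechtel, M.~Sharir and G.~M. Ziegler, \emph{The simplex
algorithm in dimension three}, SIAM J. Comput. 34 (2005), 475--497.

\bibitem{LMS}
J.~Lengler, A.~Martinsson and A.~Steger, \emph{When does hillclimbing fail on
monotone functions: An entropy compression argument}, 2018, arXiv:1808.01137.

\bibitem{Z}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics
152, Springer, New York, 1995.

\end{thebibliography}
\end{document}
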